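\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cv}{c_{\rm v}}
\newcommand{\ub}{u_{\rm b}}
\newcommand{\tb}{\theta_{\rm b}}
\newcommand{\Ut}{\tilde U}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ut}{\tilde u}
\newcommand{\tht}{\tilde\theta}
\newcommand{\pt}{\tilde p}
\newcommand{\vt}{\tilde v}
\newcommand{\st}{\tilde s}
\newcommand{\cB}{\mathcal B}
\newcommand{\Mz}{\mathcal M^0}

\title{\bf\Large Stationary outflow of a heat-conductive gas in half space:\\
a short proof of stability and convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

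\begin{document}
\maketitle

\begin{abstract}
We consider the outflow problem for a viscous, heat-conductive ideal gas on the
half line. Kawashima, Nakamura, Nishibata and Zhu proved that its small
stationary solutions are asymptotically stable, with algebraic rates in the
supersonic and the degenerate transonic cases. We give a shorter proof.
A bounded weight closes the relative entropy estimate at every Mach number
without any information on the density gradient. Stability and both rates
follow from this inequality and one unweighted estimate of the derivatives.
No center manifold, weighted derivative estimate or induction on the exponents
is needed. The transonic rate is obtained under a weaker condition on the data.
We also show that it does not extend to the edge of the transonic region.
\end{abstract}

\noindent{\it Keywords:} compressible Navier--Stokes equations; outflow problem;
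boundary layer; relative entropy; Hardy inequality.

\noindent{\it Mathematics Subject Classification:} 35B35; 35B40; 76N15.

\section{Introduction and main result}

\subsection{Formulation of the problem}

The density, velocity and temperature $U=(\rho,u,\theta)$ of an ideal polytropic
gas on $\R_+=(0,\infty)$ obey
\begin{equation}\label{ns}
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
\bigl\{\rho(\cv\theta+\tfrac12u^2)\bigr\}_t
+\bigl\{\rho u(\cv\theta+\tfrac12u^2)+pu\bigr\}_x=(\mu uu_x+\kappa\theta_x)_x .
\end{gathered}
\end{equation}
Here $p=R\rho\theta$ and $\cv=R/(\gamma-1)$, with constants $R,\mu,\kappa>0$ and
$\gamma>1$. In the outflow problem one prescribes
\begin{equation}\label{data}
U(0,x)=U_0(x),\qquad u(t,0)=\ub<0,\qquad\theta(t,0)=\tb>0,
\end{equation}
where $U_0(x)\to U_+=(\rho_+,u_+,\theta_+)$ as $x\to\infty$ and
$\rho_+,\theta_+>0$. A \emph{stationary solution} $\Ut=(\rt,\ut,\tht)(x)$ is a
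time-independent solution with the same boundary values and the same limit.

\subsection{Dimensionless form}

A stationary solution has constant mass flux, which forces $u_+<0$. We measure
$\rho,u,\theta,x$ in the units $\rho_+,|u_+|,\theta_+,|u_+|$. This changes
$R,\cv,\mu,\kappa$ but not $\gamma$ or the form of \eqref{ns}. Hence we may assume
\[
U_+=(1,-1,1),\qquad \rt\ut=-1,\qquad \gamma R=M_+^{-2},
\]
where $M_+$ is the Mach number at infinity. The boundary strength and the
perturbation are
\[
\delta:=|(\ub+1,\tb-1)|,\qquad \Phi=(\vp,\psi,\chi):=U-\Ut,\qquad \Phi_0:=U_0-\Ut .
\]

\subsection{Main results}

For $M_+\le1$ the stationary equations have a local stable curve $\Gamma$
through $(u,\theta)=(-1,1)$. For $M_+=1$ we denote by $\Mz$ the open side of
$\Gamma$ into which the vector $(-1,1-\gamma)$ points; see Section~\ref{s:st}.
The next three statements correspond to Proposition~1.1 and Theorems~1.2
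and~1.3 of \cite{KNNZ}.

\begin{proposition}\label{p:ex}
Let $\delta$ be small, and assume one of the following:
\[
{\rm(i)}\ M_+>1;\qquad
{\rm(ii)}\ M_+=1,\ (\ub,\tb)\in\Mz\cup\Gamma;\qquad
{\rm(iii)}\ M_+<1,\ (\ub,\tb)\in\Gamma .
\]
Then there is a unique smooth stationary solution. For every $k\ge0$ it satisfies
\[
|\partial_x^k(\Ut-U_+)|\le C_k\frac{\delta^{k+1}}{(1+\delta x)^{k+1}}+C_k\delta e^{-cx}.
\]
The first term is needed only in the \emph{degenerate case} $M_+=1$,
$(\ub,\tb)\in\Mz$.
\end{proposition}

We call $U_0$ \emph{compatible} if $(u_0,\theta_0)(0)=(\ub,\tb)$ and the values of
$u_t,\theta_t$ computed from \eqref{ns} vanish at $t=x=0$. This is necessary for
the regularity asserted below, and it is assumed in \cite[Lemma~3.1]{KNNZ}.

\begin{theorem}\label{t:st}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. There is $\ep_1>0$ with the following
property. Let $U_0$ be compatible, with $\rho_0\in\cB^{1+\sigma}$ and
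$u_0,\theta_0\in\cB^{2+\sigma}$ for some $\sigma\in(0,1)$, and let
$\|\Phi_0\|_{H^1}+\delta\le\ep_1$. Then \eqref{ns}, \eqref{data} has a unique
global solution such that, for all $T>0$,
\begin{equation}\label{class}
\rho,\rho_t,\rho_x\in\cB_T^{\sigma},\qquad u,\theta\in\cB_T^{2+\sigma},\qquad
\Phi\in C([0,T];H^1).
\end{equation}
Moreover, $\|\Phi(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{t:rate}
Fix $\alpha_*\in[1,5)$. There are $\ep_1,\ep_2>0$, depending only on $\alpha_*$
and $\gamma,\mu,\kappa,M_+$, such that the solution in Theorem~\ref{t:st} has the
following properties.
\begin{itemize}
\item[\rm(i)] If $M_+>1$ and $\Phi_0\in L^2_\alpha$, where $\alpha>0$ is arbitrary, then
\[
\|\Phi(t)\|_{L^\infty}\le \|\Phi(t)\|_{H^1}\le C(1+t)^{-\alpha/2}.
\]
\item[\rm(ii)] If $M_+=1$, $(\ub,\tb)\in\Mz$, $|\Phi_0|_1\le\ep_2$ and
$\Phi_0\in L^2_\alpha$, where $1\le\alpha\le\alpha_*$, then
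\[
\|\Phi(t)\|_{L^\infty}\le \|\Phi(t)\|_{H^1}\le C(1+t)^{-\alpha/4}.
\]
\end{itemize}
In these two estimates $C$ depends on $\alpha$ and on the initial and boundary data.
\end{theorem}

\begin{remark}
(i) The transonic rate in \cite{KNNZ} is stated for $1\le\alpha<2(1+\sqrt2)$
and small $\delta^{-1/2}\|\Phi_0\|_{H^1_\alpha}$. That quantity dominates
$|\Phi_0|_1$, so the choice $\alpha_*=2(1+\sqrt2)$ covers these hypotheses.

(ii) The transonic region is defined in \cite[(2.19)]{KNNZ} by a non-strict
inequality, so formally it includes its edge $\Gamma$. However, the proofs there
use the positive lower bound \cite[(2.15)]{KNNZ} for the slowly decaying part of
$\Ut$, and this part vanishes on $\Gamma$. We prove Theorem~\ref{t:st} on
$\Gamma$ as well, and our $\ep_1,\ep_2$ are uniform up to $\Gamma$.
In Theorem~\ref{t:rate}(ii) the edge has to be excluded:
Appendix~\ref{a:edge} shows that the $L^\infty$ rate is false there for every
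$\alpha>4$. We make no claim about rates on $\Gamma$ for $\alpha\le4$.
\end{remark}

\noindent{\bf Related results.}
For isentropic outflow, stability is due to Kawashima, Nishibata and Zhu
\cite{KNZ}, and the rates to Nakamura, Nishibata and Yuge \cite{NNY}.
After \cite{KNNZ}, Wan, Wang and Zou \cite{WWZ} allowed large perturbations of
non-degenerate profiles, and Chen, Hong and Shi \cite{CHS} treated degenerate
profiles for more general gases. Symmetric hyperbolic-parabolic systems were
studied by Nakamura and Nishibata \cite{NN} and by Nakamura, Nishibata and Usami
\cite{NNU}. Wang, Wang and Yu \cite{WWY} recently classified the profiles of
large amplitude.

The individual tools used below are known. The relative entropy, and the idea
of testing transonic quadratic forms on the characteristic direction, appear in
\cite{KNNZ}. Our bounded weight is of the type introduced by Goodman \cite{G}.
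Such weights are combined with the relative entropy in the $a$-contraction
method of Kang and Vasseur \cite{KV}. Weights, together with damping estimates
that transfer decay from $L^2$ to derivatives, are used for boundary layers by
Nguyen and Zumbrun \cite{NZ}. The treatment of the density gradient goes back to
Kanel' \cite{Ka}. The use of Hardy's inequality and the threshold $\alpha<5$ are
due to Kawashima and Kurata \cite{KK} for scalar laws; see \cite{NNU} for
systems. The cubic term is controlled by the $L^2_1$ norm as in Ueda, Nakamura
and Kawashima \cite{UNK}. Weights that are functions of $x+\nu t$ or
$x^2+\nu t$ are familiar from transport and heat equations.

The proof is shorter than that of \cite{KNNZ} for three reasons.
First, the $L^2$ estimates of \cite{KNNZ,CHS} involve $\vp_x$ and, for $M_+=1$,
require a form in three variables to be positive. With the bounded weight,
$\vp_x$ does not occur and only one value of that form matters.
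Second, the cubic term is reduced to $|\psi|^3$, which the viscosity controls.
The weighted estimates of derivatives then become unnecessary.
Third, each rate is read off from one non-increasing integral, in place of an
induction on the exponents in space and time.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{s:st} constructs $\Ut$. Section~\ref{s:en} contains the two energy
estimates and proves Theorem~\ref{t:st}. Section~\ref{s:w} proves
Theorem~\ref{t:rate} by choosing weights. The routine local theory is in
Appendix~\ref{a:loc}. Appendix~\ref{a:edge} is not used in these proofs.

\medskip
\noindent{\bf Notations.}
An integral without limits is taken over $x\in\R_+$, and $\|\cdot\|$ is the $L^2$
norm. The norm of $L^2_\alpha$ is $|f|_\alpha=\|(1+x)^{\alpha/2}f\|$, and
$\|f\|_{H^1_\alpha}^2=|f|_\alpha^2+|f_x|_\alpha^2$.
We write $\cB^l$ for the H\"older space $C^l([0,\infty))$ of bounded functions,
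and $\cB^l_T$ for the parabolic space $C^{l/2,l}([0,T]\times[0,\infty))$, with
norm $\|\cdot\|_{(l)}$. Unless stated otherwise, $c,C>0$ depend only on
$\gamma,\mu,\kappa,M_+$. For $f\in H^1$ we use
$\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$. If also $f(0)=0$, the Schwarz and Hardy
inequalities give
\begin{equation}\label{hardy}
|f(x)|\le\sqrt x\,\|f_x\|,\qquad \|f/x\|\le2\|f_x\| .
\end{equation}

\section{Existence of stationary solution}\label{s:st}

We prove Proposition~\ref{p:ex} in a more precise form. Put
\[
r:=(1,1,\gamma-1),\qquad d:=\mu+\kappa(\gamma-1)^2,\qquad b:=\frac{\gamma+1}{2d}.
\]

\begin{lemma}\label{l:prof}
Under the assumptions of Proposition~\ref{p:ex}, the stationary solution exists
and is unique. There are a constant $c_0>0$ and a number
$x_0\in[c/\delta,\infty]$, finite exactly in the degenerate case, such that with
$y:=x+x_0$ and $g_0:=\delta e^{-c_0x}$,
\begin{gather}
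|\partial_x^k(\Ut-U_+)|\le C_k(y^{-k-1}+g_0)\qquad(k\ge0),\label{prof1}\\
\Ut-U_+=-\frac r{by}+O\Bigl(\frac\delta y+g_0\Bigr),\qquad
\Ut_x=\frac r{by^2}+O\Bigl(\frac\delta{y^2}+g_0\Bigr).\label{prof2}
\end{gather}
Here $1/y=0$ if $x_0=\infty$.
\end{lemma}

\begin{proof}
Integrate the stationary equations from $x$ to $\infty$. Then $\rt=-1/\ut$, and
$(\bar u,\bar\theta)=(\ut+1,\tht-1)$ solves
\begin{equation}\label{ode}
\begin{pmatrix}\mu\bar u'\\ \kappa\bar\theta'\end{pmatrix}
=\begin{pmatrix}R-1&R\\R&-\cv\end{pmatrix}
\begin{pmatrix}\bar u\\ \bar\theta\end{pmatrix}
+\begin{pmatrix}R\bar u(\bar u+\bar\theta)/(1-\bar u)\\ \bar u^2/2\end{pmatrix}.
\end{equation}
The value at $x=0$ is prescribed, so uniqueness is clear. The matrix is
symmetric, has a negative diagonal entry, and has determinant
$\cv(1-M_+^{-2})$. Hence the linearization of \eqref{ode} has an eigenvalue
$-\lambda<0$, and the other eigenvalue has the sign of $1-M_+$.
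For $M_+>1$ all small orbits decay exponentially. For $M_+\le1$ the stable
manifold theorem \cite{Ke} gives a smooth invariant curve $\Gamma$, tangent to
the eigenvector of $-\lambda$, on which orbits decay exponentially. Derivatives
are estimated from \eqref{ode}. This settles all cases but the degenerate one.

Let $M_+=1$. The kernel of the matrix is spanned by $(1,\gamma-1)$, and the
linear part is diagonal in the coordinates
\[
\ell=\{\mu\bar u+\kappa(\gamma-1)\bar\theta\}/d,\qquad n=\bar\theta-(\gamma-1)\bar u .
\]
On the line $n=0$ we have $\bar u=\ell$ and $\ell'=b\ell^2+O(|\ell|^3)$.
Write $\Gamma$ as $\ell=\ell_\Gamma(n)=O(n^2)$, and put
$z=b(\ell_\Gamma(n)-\ell)$, so that $\Mz=\{z>0\}$. Since $z'$ vanishes for
$z=0$ and equals $-z^2+O(|z|^3)$ for $n=0$,
\begin{equation}\label{zn}
z'=-z(z+\zeta),\quad\zeta=O(z^2+|n|),\qquad n'=-\lambda n+O(z^2+n^2).
\end{equation}
Let $z(0)>0$. Then $z$ stays positive, and near the origin
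\[
(z^2+n^2)'\le-z^3-\lambda n^2\le-c(z^2+n^2)^{3/2}.
\]
So the orbit is global and $|(z,n)|\le C\delta/(1+\delta x)$. Integrating
$|n|'\le-\frac\lambda2|n|+Cz^2$, we get $\int|\zeta|\le C\delta$. The linear
equation $(1/z)'=1+\zeta\cdot(1/z)$ now gives
\[
z=\frac{1+O(\delta)}{x+x_0},\qquad x_0:=\frac1{z(0)}\ge\frac c\delta .
\]

Take $c_0=\lambda/4$ and write $O_k$ for $O(y^{-k}+g_0)$. By Duhamel's formula,
$|f|'\le-\frac\lambda2|f|+O_k$ and $f(0)=O(\delta)$ imply $f=O_k$.
In particular $n=O_2$. Suppose $\partial_x^j(z,n)=O_{j+1}$ for all $j\le k$.
The nonlinear terms in \eqref{zn} are smooth and vanish to second order, so
their $k$-th derivatives in $x$ are $O_{k+2}$. Hence $z^{(k+1)}$, $n^{(k)}$ and
$n^{(k+1)}$ are $O_{k+2}$. This proves \eqref{prof1}, and also $n'=O_3$.
Finally, $\Ut$ is a smooth function of $(z,n)$ of the form
$U_+-zr/b+O(z^2+|n|)$, and $z'=-z^2+O_3$. This gives \eqref{prof2}.
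\end{proof}

From now on we put $g:=y^{-2}+g_0$. In all cases
\begin{equation}\label{g}
|\Ut_x|+|\Ut_{xx}|\le Cg,\qquad g\le C\delta,\qquad \int g\le C\delta .
\end{equation}

\section{Energy estimate}\label{s:en}

We start from the following local result, proved in Appendix~\ref{a:loc}.

\begin{lemma}\label{l:loc}
For data as in Theorem~\ref{t:st} there is a unique solution on a maximal
interval $[0,T_*)$ satisfying \eqref{class} for all $T<T_*$. It also satisfies
$\Phi_t,\psi_{xx},\chi_{xx}\in L^2(0,T;L^2)$. If $\rho,\theta\ge\frac12$ on
$[0,T_*)\times\R_+$ and
\[
\sup_{t<T_*}\|\Phi(t)\|_{H^1}+\int_0^{T_*}\|(\Phi_t,\psi_{xx})\|^2\,dt<\infty,
\]
then $T_*=\infty$.
\end{lemma}

In the next two subsections we work on $[0,T]$, $T<T_*$, and assume that
$\ep_*:=\delta+\sup_{t\le T}\|\Phi(t)\|_{L^\infty}$ is small. We write
\[
v=1/\rho,\qquad s=R\log v+\cv\log\theta,\qquad \dot f=f_t+uf_x,\qquad
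V=(\sqrt\mu\,\psi,\sqrt\kappa\,\chi).
\]

\subsection{Estimate for relative entropy}

With $\omega(\tau)=\tau-1-\log\tau$, the relative entropy is $\eta=\rho E$, where
\[
E=\tfrac12\psi^2+\cv\chi+\pt(v-\vt)-\tht(s-\st)
=\tfrac12\psi^2+R\tht\,\omega(v/\vt)+\cv\tht\,\omega(\theta/\tht).
\]
Thus $c|\Phi|^2\le\eta\le C|\Phi|^2$. The system \eqref{ns} reads
$\rho\dot v=u_x$, $\rho\dot u=\mu u_{xx}-p_x$,
$\rho\theta\dot s=\kappa\theta_{xx}+\mu u_x^2$.
By Gibbs' relation $\cv\,d\theta=\theta\,ds-p\,dv$,
\begin{align*}
\eta_t+(u\eta)_x=\rho\dot E={}&\psi(\mu u_{xx}-p_x)-(p-\pt)u_x
+\frac\chi\theta(\kappa\theta_{xx}+\mu u_x^2)\\
&+\rho u\{-\ut_x\psi+\pt_x(v-\vt)-\tht_x(s-\st)\}.
\end{align*}
Insert the stationary equations $\mu\ut_{xx}-\pt_x=-\ut_x$ and
$\kappa\tht_{xx}+\mu\ut_x^2=-\tht\st_x$. The result is
\begin{equation}\label{id}
\eta_t-(G+B)_x+D+S=0,
\end{equation}
where
\begin{align*}
G&=-u\eta-(p-\pt)\psi,\qquad B=\mu\psi\psi_x+\frac\kappa\theta\chi\chi_x,\\
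D&=\frac{\mu\tht}\theta\psi_x^2+\frac{\kappa\tht}{\theta^2}\chi_x^2
-\frac{2\mu}\theta\ut_x\chi\psi_x-\frac\kappa{\theta^2}\tht_x\chi\chi_x,\\
S&=\ut_x\{(\rho u+1)\psi+p-\pt\}+\frac{\tht}\theta\st_x\chi
-\rho u\{\pt_x(v-\vt)-\tht_x(s-\st)\}.
\end{align*}

Expanding $G$ to second order and completing the squares in $\vp$ and $\chi$, we find
\begin{gather}
G=N+h\psi^2+O(|\Phi|^3),\qquad h:=\tfrac12(1-M_+^{-2}\rt^2\tht),\label{G}\\
N:=\frac{R\tht}2\Bigl(\frac\vp{\rt}-\rt\psi\Bigr)^2
+\frac{\cv\tht}2\Bigl(\frac\chi{\tht}-(\gamma-1)\rt\psi\Bigr)^2.\notag
\end{gather}
The form $N$ controls every direction but $r$, since
$|\Phi-\psi r|\le C(\sqrt N+\delta|\psi|)$. Hence, for any fixed quadratic form $Q$,
\begin{equation}\label{Q}
|\Phi|^2\le C(N+\psi^2),\qquad
|Q(\Phi)-Q(r)\psi^2|\le C_Q\bigl(\delta\psi^2+\sqrt N|\psi|+N\bigr).
\end{equation}
Note that the form $|V|^2$ takes the value $d$ at $\Phi=r$.

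\begin{lemma}\label{l:GS}
Let $0<\ep\le\frac12$, and let $\ep_*$ be small depending on $\ep$. Then
\begin{align}
S&\ge(1-\tfrac\ep4)\frac{|V|^2}{y^2}-C_\ep gN-Cg_0\psi^2,\label{S}\\
G&\ge\tfrac12N+(1-\ep)\frac{|V|^2}y-Cg_0\psi^2-C|\psi|^3
\qquad\text{if }M_+=1.\label{G1}
\end{align}
\end{lemma}

\begin{proof}
Since $\vt=-\ut$, the term $S$ is linear in $(\ut_x,\tht_x)$, with coefficients
that are smooth in $(\ut,\tht,\Phi)$ and vanish at $\Phi=0$. Its differential at
$\Phi=0$ is $-\vt_x\,dp+\pt_x\,dv+\st_x\,d\theta-\tht_x\,ds$. This is zero for
all values of $(\ut_x,\tht_x)$, because $dp\wedge dv=d\theta\wedge ds$.
So $|S|\le Cg|\Phi|^2$, which proves \eqref{S} when $x_0=\infty$.

In the degenerate case, \eqref{prof2} gives
\[
S=y^{-2}Q(\Phi)+O\bigl((\ep_*y^{-2}+g_0)|\Phi|^2\bigr),
\]
where $bQ$ is the quadratic part of $S$ for $\Ut=U_+$ and $\Ut_x=r$. For these
values $\ut_x=\pt_x=1$ and $\st_x=0$. As $S$ has no linear part, we may compute
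$Q(r)$ along any curve tangent to $r$. On the curve $\rho u=-1$, $s=\st$ we have
$v=1-\psi$, and since $\gamma R=1$,
\[
S=R(1-\psi)^{-\gamma}-R-\psi=\tfrac{\gamma+1}2\psi^2+O(|\psi|^3).
\]
Thus $Q(r)=d$. Now \eqref{S} follows from \eqref{Q}, applied to $Q-|V|^2$, and
Young's inequality.

For $M_+=1$, \eqref{prof2} gives $h=d/y+O(\delta/y+g_0)$. In \eqref{G} we replace
$d\psi^2$ by $|V|^2$ using \eqref{Q}. Since $N/y\le C\delta N$ and
$|\Phi|^3\le C(\ep_*N+|\psi|^3)$, we obtain \eqref{G1}.
\end{proof}

The next proposition is the main step. An increasing weight $a$ turns the flux
$G$ into a multiple of $gN$, which absorbs the negative term $-C_\ep gN$ in \eqref{S}.

\begin{proposition}\label{p:main}
Let $0<\ep\le\frac12$. There are $L,c_\ep>0$ such that the following holds when
$\ep_*$ is small depending on $\ep$. The function
\[
a(x):=\exp\Bigl(L\int_0^xg\Bigr)
\]
satisfies $1\le a\le1+\ep$. Let $w(t,x)>0$ be any $C^1$ function with
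\begin{equation}\label{w}
0\le w_x\le\tfrac12c_0w,\qquad \sup|w_t|/w<\infty,\qquad\int w(0,x)|\Phi_0|^2<\infty .
\end{equation}
Then $\int aw\eta$ is absolutely continuous in $t$, and
\begin{equation}\label{main}
\frac d{dt}\int aw\eta
+\int aw\Bigl\{(1-\ep)\Bigl(|V_x|^2+\frac{|V|^2}{y^2}\Bigr)+c_\ep g|\Phi|^2\Bigr\}
+\int aw_x(G+B)\le\int aw_t\eta .
\end{equation}
\end{proposition}

\begin{proof}
Take $L=C_\ep+1$, with $C_\ep$ from \eqref{S}. In this proof constants may depend
on $\ep$. The bound on $a$ follows from \eqref{g}.

Suppose first that $w$ is bounded. Multiply \eqref{id} by $aw$ and integrate. The
boundary term on the left is $-\ub(w\eta)(t,0)\ge0$, so
\[
\frac d{dt}\int aw\eta+\int awP+\int aw_x(G+B)\le\int aw_t\eta,\qquad
P:=D+S+Lg(G+B).
\]
The function $h$ is bounded, and $h=O(\delta)$ if $x_0<\infty$. Hence \eqref{G}
and \eqref{g} give
\begin{align*}
LgG&\ge LgN-Cg_0\psi^2-C\ep_*g|\Phi|^2,\\
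D+LgB&\ge(1-C\ep_*)|V_x|^2-C\sqrt\delta\,(|V_x|^2+g|\Phi|^2).
\end{align*}
Add these to \eqref{S}. Since $g|\Phi|^2\le C(gN+y^{-2}|V|^2+g_0\psi^2)$ by
\eqref{Q}, we obtain for small $\ep_*$
\[
P\ge(1-\tfrac\ep2)\bigl(|V_x|^2+y^{-2}|V|^2\bigr)+c_\ep g|\Phi|^2-Cg_0\psi^2 .
\]
The last term involves only $\psi$, which vanishes at $x=0$. From
$w(t,0)\le w(t,x)\le w(t,0)e^{c_0x/2}$ and \eqref{hardy},
\[
\int awg_0\psi^2\le2\delta\,w(t,0)\|\psi_x\|^2\int xe^{-c_0x/2}\le C\delta\int aw|V_x|^2 .
\]
This proves \eqref{main} for bounded $w$.

For general $w$, the argument applies to the Lipschitz weights $\min(w,m)$.
As $c_0|G+B|\le\frac12|V_x|^2+C\eta$, Gronwall's lemma and $m\to\infty$ show that
$\sup_{t\le T}\int w\eta$ and $\int_0^T\!\int w|V_x|^2$ are finite. The
computation is then valid for $w$ itself.
\end{proof}

\subsection{Estimate for derivatives}

\begin{proposition}\label{p:der}
If $\delta+\sup_{t\le T}\|\Phi(t)\|_{H^1}$ is small, there is a function $H(t)$
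with $c\|\Phi\|_{H^1}^2\le H\le C\|\Phi\|_{H^1}^2$ and
\begin{equation}\label{H}
H'+c\|(\Phi_x,\Phi_t,V_{xx})\|^2\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z=|V_x|+g|\Phi|$. Proposition~\ref{p:main} with $w=1$ and $\ep=\frac12$ gives
\begin{equation}\label{e0}
\frac d{dt}\int a\eta+c\|Z\|^2\le0 .
\end{equation}
Let
\[
\xi=v\,\partial_x\log(\rho/\rt),\qquad q=\psi_x+\psi\rt_x/\rt,
\]
so that $\vp_x=\rho^2\xi+O(Z)$. The material derivative of $\log(\rho/\rt)$ is
$-q$. The operators $\partial_t+u\partial_x$ and $v\partial_x$ commute, being
the partial derivatives in mass coordinates. Together with the momentum equation
this gives
\begin{equation}\label{xi}
\rho\dot\xi=-q_x,\qquad\rho\dot\psi=\mu q_x-\rho p\,\xi+O(Z).
\end{equation}
(Since $q_x$ is continuous, $\dot\xi$ exists classically, by Schwarz's theorem
on mixed derivatives.) Therefore $f=\frac\mu2\xi^2+\xi\psi$ satisfies
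$\rho\dot f=-\rho p\,\xi^2-\psi q_x+O(Z|\xi|)$. We have
$\frac d{dt}\int\rho f=\int\rho\dot f+(\rho uf)(t,0)$, and the last term is
non-positive. Also $-\int\psi q_x=\int\psi_xq\le C\|Z\|^2$. Hence
\begin{equation}\label{e1}
\frac d{dt}\int\rho f+c\|\xi\|^2\le C\|Z\|^2 .
\end{equation}
Next, the equations for $\Phi$ have the form
\begin{equation}\label{par}
|\vp_t|+|\psi_t-\mu v\psi_{xx}|+|\cv\chi_t-\kappa v\chi_{xx}|\le C(|\xi|+Z+\psi_x^2).
\end{equation}
We use $\frac d{dt}\|V_x\|^2=-2\int V_t\cdot V_{xx}$ and
$\|\psi_x^2\|^2\le2\|\psi_x\|^3\|\psi_{xx}\|\le C\|Z\|\|V_{xx}\|$ to get
\begin{equation}\label{e2}
\frac d{dt}\|V_x\|^2+c\|(\Phi_t,V_{xx})\|^2\le C(\|\xi\|^2+\|Z\|^2).
\end{equation}
By \eqref{e0}, \eqref{e1} and \eqref{e2}, the function
$H=\|V_x\|^2+A_1\int\rho f+A_2\int a\eta$ has the required properties if first
$A_1$ and then $A_2$ is chosen large.
\end{proof}

\subsection{Proof of Theorem~\ref{t:st}}

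By \eqref{H}, $\|\Phi(t)\|_{H^1}\le C\|\Phi_0\|_{H^1}$ as long as the hypothesis
of Proposition~\ref{p:der} holds. For small $\ep_1$, continuity in $t$ shows that
it holds on all of $[0,T_*)$. Then \eqref{H} and Lemma~\ref{l:loc} give
$T_*=\infty$ and $\int_0^\infty\|(\Phi_x,\Phi_t)\|^2dt<\infty$.

Apply $\|f\|_{L^\infty}^4\le4\|f\|^2\|f_x\|^2$ to $\Phi(\tau)$ and to
$\Phi(t)-\Phi(\tau)$. By the $H^1$ bound,
$\|\Phi(t)\|_{L^\infty}^4\le C\|\Phi_x(\tau)\|^2+C\|\Phi(t)-\Phi(\tau)\|^2$.
Averaging over $\tau\in[t,t+1]$, we conclude that
\[
\|\Phi(t)\|_{L^\infty}^4\le C\int_t^{t+1}\|(\Phi_x,\Phi_t)\|^2\,d\tau\longrightarrow0
\qquad(t\to\infty).
\]
This proves Theorem~\ref{t:st}.\qed

\section{Weighted energy estimate}\label{s:w}

Inequality \eqref{H} implies $H'+cH\le C\|\Phi\|^2$, and hence
\[
\|\Phi(t)\|_{H^1}^2\le Ce^{-ct}\|\Phi_0\|_{H^1}^2+C\int_0^te^{-c(t-\tau)}\|\Phi(\tau)\|^2d\tau .
\]
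So it suffices to prove the rates of Theorem~\ref{t:rate} in $L^2$. In each case
we give a weight $w$ for which $\int aw\eta$ does not increase. Then
\begin{equation}\label{mono}
w(t,0)\,\|\Phi(t)\|^2\le C\int w(0,x)|\Phi_0|^2 .
\end{equation}

\subsection{Estimates for supersonic flow}

\begin{proof}[Proof of Theorem~\ref{t:rate}(i)]
Here $h\ge c>0$, so \eqref{G} and \eqref{Q} give $G\ge2\nu\eta$ for some constant
$\nu>0$. Also $|B|\le\nu\eta+C|V_x|^2$. Take $\ep=\frac12$ and
\[
w=(K+x+\nu t)^\alpha .
\]
Then $w_t=\nu w_x$ and $w_x\le\alpha w/K$. For $K$ large, \eqref{w} holds and
\[
w_x(G+B)-w_t\eta\ge-Cw_x|V_x|^2\ge-\tfrac12w|V_x|^2 .
\]
Thus \eqref{main} gives \eqref{mono}, that is, $\|\Phi(t)\|^2\le C(1+t)^{-\alpha}$.
\end{proof}

\subsection{Estimates for transonic flow}

To handle the cubic term in \eqref{G1}, we first show that $|\Phi|_1$ stays small.

\begin{lemma}\label{l:one}
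Let $M_+=1$ and $(\ub,\tb)\in\Mz\cup\Gamma$. If $|\Phi_0|_1$ is small, the solution
in Theorem~\ref{t:st} satisfies
\[
|\Phi(t)|_1^2+\int_0^t\!\!\int(N+|V_x|^2)\le C|\Phi_0|_1^2\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
We have $B=\{\frac\mu2\psi^2+\kappa\tht\,\omega(\theta/\tht)\}_x+O(g|\Phi|^2)$ and
$a_x=Lga$. Integration by parts gives $|\int aB|\le C\int g|\Phi|^2$.
Take $\ep=\frac12$ and $w=K+x$ in \eqref{main}. For a large constant $K$, the term
$c_\ep\int awg|\Phi|^2$ absorbs both $\int aB$ and the term $Cg_0\psi^2$ of
\eqref{G1}. Hence
\[
\frac d{dt}\int aw\eta+\frac12\int(w|V_x|^2+N)\le C\int|\psi|^3 .
\]
From $\psi(x)^2\le2\int_x^\infty|\psi\psi_x|$ we see that $\sup x\psi^2$ and
$\|\psi\|^2$ are both at most $2\int x|\psi\psi_x|\le2|\psi|_1|\psi_x|_1$. Therefore
\[
\int|\psi|^3\le3\int x\psi^2|\psi_x|
\le3\|\sqrt x\,\psi\|_{L^\infty}\|\psi\|\,|\psi_x|_1\le6|\psi|_1|\psi_x|_1^2 .
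\]
This is absorbed as long as $\int aw\eta$, which is comparable to $|\Phi|_1^2$,
is small. By continuity it remains small for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(ii)]
Now $x_0<\infty$. Let $\ep$ be a small number, fixed below, and take
\[
w=(y^2+\nu t)^{\alpha/2},\qquad \beta:=\frac{yw_x}w=\frac{\alpha y^2}{y^2+\nu t}\in[0,\alpha].
\]
We have $w_x/w\le5/x_0\le C\delta$ and $0\le w_t\le3\nu gw$. So \eqref{w} holds,
and for small $\nu=\nu(\ep)>0$ the right side of \eqref{main} is absorbed by
$c_\ep\int awg|\Phi|^2$.

Put $Y=\sqrt w\,V$, so that $\sqrt w\,V_x=Y_x-\beta Y/(2y)$. Since $y\ge x$,
\eqref{hardy} and Lemma~\ref{l:one} give
\begin{gather*}
\int w\Bigl(|V_x|^2+\frac{|V|^2}{x^2}\Bigr)\le C\|Y_x\|^2,\qquad
\int w_xg_0\psi^2\le C\delta\|Y_x\|^2,\\
\int w_x|\psi|^3\le C\|Y/\sqrt x\|_{L^\infty}\|Y/x\|\,\|\sqrt x\,\psi\|\le C\ep_2\|Y_x\|^2 .
\end{gather*}
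Insert \eqref{G1}, $a=1+O(\ep)$ and $B=V\cdot V_x+O(\ep_*|V||V_x|)$ in
\eqref{main}. With $C$ independent of $\ep$, we get
\[
\frac d{dt}\int aw\eta+I\le C(\ep+\ep_*+\ep_2)\|Y_x\|^2,
\]
where
\[
I:=\int w\Bigl\{|V_x|^2+\frac\beta yV\cdot V_x+\frac{1+\beta}{y^2}|V|^2\Bigr\}
=\int\Bigl\{|Y_x|^2+\frac{(5-\beta)(1+\beta)-1}{4y^2}|Y|^2\Bigr\}.
\]
As $(5-\beta)(1+\beta)\ge5-\alpha_*$, Hardy's inequality yields
$I\ge\min(1,5-\alpha_*)\|Y_x\|^2$. Choose $\ep$, and then $\ep_1$ and $\ep_2$,
small in terms of $5-\alpha_*$. Then \eqref{mono} holds, and
\[
\|\Phi(t)\|^2\le C(x_0^2+\nu t)^{-\alpha/2}\int(x+x_0)^\alpha|\Phi_0|^2 .\qedhere
\]
\end{proof}

\appendix

\section{Local solvability}\label{a:loc}

We use the linear Schauder theorem \cite[Ch.~IV, Theorem~5.2]{LSU}.
Let $0<l<1$, $A,F\in\cB_T^l$, $\inf A>0$ and $f_0\in\cB^{2+l}$, with
$Af_0''+F=0$ at $t=x=0$. Then the problem
\[
f_t-Af_{xx}=F,\qquad f(0,x)=f_0(x),\qquad f(t,0)=f_0(0)
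\]
has a unique solution in $\cB_T^{2+l}$, and
$\|f\|_{(2+l)}\le C(\|f_0\|_{\cB^{2+l}}+\|F\|_{(l)})$. The constant depends only on
$l$, $\inf A$, $\|A\|_{(l)}$ and an upper bound for $T$.
In this appendix constants may depend on the data and on time.

\begin{proof}[Proof of Lemma~\ref{l:loc}]
\emph{Existence.} Let $\mathcal K$ be the set of pairs $(u,\theta)$ with the
prescribed initial and boundary values and $\|(u,\theta)\|_{(2+\sigma)}\le K$.
For such a pair, the backward characteristics $X(\tau;t,x)$ of $u$ stay in
$[0,\infty)$, because $\ub<0$. The continuity equation is solved by
\[
\rho(t,x)=\rho_0(X(0;t,x))\exp\Bigl(-\int_0^tu_x(\tau,X(\tau;t,x))\,d\tau\Bigr).
\]
If $T$ is small depending on $K$, this formula and interpolation bound
$\rho,v,\rho_x,u,u_x,\theta,\theta_x$ in $\cB_T^\sigma$ independently of $K$.
Define $(u^*,\theta^*)$, with the same initial and boundary values, by
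\begin{equation}\label{lin}
u^*_t-\mu vu^*_{xx}=-uu_x-vp_x,\qquad
\cv\theta^*_t-\kappa v\theta^*_{xx}=-\cv u\theta_x+v(\mu u_x^2-pu_x).
\end{equation}
By Schauder's estimate this maps $\mathcal K$ into itself when $K$ is large. The
set $\mathcal K$ is convex and compact for locally uniform convergence, and the map
is continuous by uniqueness for \eqref{lin}. So it has a fixed point. The time
$T$ depends only on the H\"older norms of $U_0$ and on $\inf\rho_0$, $\inf\theta_0$.

\emph{Sobolev regularity.} Relations \eqref{xi} and \eqref{par} need no
smallness, and now $\psi_x$ is bounded. They show that
$E_\beta=\int e^{-\beta x}(|\Phi|^2+\rho\xi^2+|V_x|^2)$ satisfies
$E_\beta'+c\int e^{-\beta x}|V_{xx}|^2\le CE_\beta$, uniformly for $0<\beta\le1$.
Letting $\beta\to0$, we get $\Phi\in L^\infty(0,T;H^1)$ and
$\Phi_t,V_{xx}\in L^2(0,T;L^2)$. Hence $V$ is continuous in $H^1$ and $\vp$ in $L^2$.
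The function $\sqrt\rho\,\xi$ is continuous pointwise, and its $L^2$ norm is
continuous by \eqref{xi}. So $\vp$ is continuous in $H^1$ too.

\emph{Uniqueness.} The difference $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ of two solutions
satisfies
\[
|\dot\Psi_1|+|\rho\dot\Psi_2-\mu\Psi_{2xx}+\pi_x|+|\cv\rho\dot\Psi_3-\kappa\Psi_{3xx}|
\le C(|\Psi|+|\Psi_{2x}|),
\]
where $\pi=O(|\Psi|)$ is the difference of the pressures. Test with $e^{-x}\Psi$,
integrate by parts, and use $\ub<0$. Gronwall's lemma gives $\Psi=0$.

\emph{Continuation.} Suppose that $T_*<\infty$ and the bounds in the lemma hold.
All estimates below are uniform as $T\uparrow T_*$. The $H^1$ bound and
$\|\Phi(t)-\Phi(\tau)\|_{L^\infty}^2\le C\|\Phi(t)-\Phi(\tau)\|\le C|t-\tau|^{1/2}$
give $\|U\|_{(1/2)}\le C$. Since $\int_0^{T_*}\|u_x\|_{L^\infty}dt<\infty$, the
characteristics are uniformly Lipschitz in $(t,x)$. As in \eqref{xi}, the
function $\Xi=u+\mu\rho_x/\rho^2$ satisfies
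\[
\dot\Xi=-\frac p\mu(\Xi-u)-R\theta_x .
\]
Let $l=\min(\sigma,\frac12)$ and $\Lambda=1+\|(u,\theta)\|_{(2+l)}$. Integration along
characteristics gives $\|\rho_x\|_{(l)}\le C(1+\|\theta_x\|_{(l)})$. Interpolation
with $\cB_T^{1/2}$ gives
\[
\|(u_x,\theta_x)\|_{L^\infty}\le C\Lambda^{1/(3+2l)},\qquad
\|(u_x,\theta_x)\|_{(l)}\le C\Lambda^{(1+2l)/(3+2l)} .
\]
Schauder's estimate for \eqref{lin} now yields
$\Lambda\le C\Lambda^{(2+2l)/(3+2l)}$, so $\Lambda\le C$. In particular $U$ is
uniformly Lipschitz, and the argument can be repeated with $l=\sigma$.
The solution then extends beyond $T_*$, a contradiction.
\end{proof}

\section{Edge of the transonic region}\label{a:edge}

\begin{proposition}
Let $M_+=1$ and $(\ub,\tb)\in\Gamma$, with $\delta$ small. There is
$\Phi_*\in C_c^\infty(\R_+)$ such that, for every small $\tau>0$, the solution
with $\Phi_0=\tau\Phi_*$ satisfies no bound
$\|\Phi(t)\|_{L^\infty}\le C(1+t)^{-\alpha/4}$ with $\alpha>4$.
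\end{proposition}

\begin{proof}
Use \eqref{main} and \eqref{G1} with $\ep=\frac12$ and $w=e^{\beta x}$, where
$\beta>0$ is small. This gives
\[
\frac d{dt}\int aw\eta\le C(\beta^2+\|\Phi\|_{L^\infty})\int aw\eta .
\]
Suppose that such a bound holds, so that $\|\Phi\|_{L^\infty}$ is integrable in time.
For each large $t$ we take $\beta=t^{-1/2}$ on $[0,t]$ and obtain
$\int e^{x/\sqrt t}|\Phi(t)|^2\le C$. Splitting the next integral at
$x=t^\vartheta$, with $\frac12<\vartheta<\frac\alpha8$, we find
\begin{equation}\label{mom}
\int x|\Phi(t)|\to0\qquad(t\to\infty).
\end{equation}

We now construct a first moment which does not tend to zero. Write \eqref{ns} as
$W_t+(\rho uF)_x=\Pi_{xx}$, where $W$ is the vector of conserved densities and
\[
F=(1,\ u+R\theta/u,\ \gamma\cv\theta+u^2/2),\qquad
\Pi=(0,\ \mu u,\ \kappa\theta+\mu u^2/2).
\]
For $k(x)\in\R^3$ with $k,k'$ bounded, put $m(t)=\int(\int_0^xk)\cdot(W-\tilde W)$.
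Integration by parts, justified by the exponential bound above, gives
\[
m'=\int J,\qquad J:=k\cdot(\rho uF+\tilde F)+k'\cdot(\Pi-\tilde\Pi).
\]
Using $(\rho u,u,\theta)$ as variables, we see that $J$ has no term linear in $\Phi$ if
\[
k\cdot\tilde F=0,\qquad
\mu(k_2'+\ut k_3')=(1-R\tht/\ut^2)k_2+\ut k_3,\qquad
\kappa k_3'=Rk_2/\ut+\gamma\cv k_3 .
\]
The first relation determines $k_1$. On $\Gamma$ the coefficients of the other two
converge exponentially. The limiting system has eigenvalues $0$ and $\lambda$, and
null vector $(1,1-R)$. By Levinson's theorem \cite[Ch.~3, Theorem~8.1]{CL}, an
integrable perturbation of a constant system with simple eigenvalues has a
solution asymptotic to each exponential eigensolution. So we can choose $k$ with
$(k_2,k_3)\to(1,1-R)$ and $k'\to0$.

As $x\to\infty$, the quadratic part of $J$ tends to a form $Q$. Along the curve
$\rho u=-1$, $u=-1+\psi$, $\theta=1+(\gamma-1)\psi$, the increments of $F_2$ and $F_3$
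are $-\psi^2+O(|\psi|^3)$ and $\psi^2/2$. Hence $Q(r)=(1+R)/2>0$.
By \eqref{Q}, $J\ge-CN$ for $x$ larger than some $x_1$ independent of $\tau$, and
$J\ge-C(N+\psi^2)$ for $x\le x_1$. Thus $m'\ge-C\int(N+|V_x|^2)$ by \eqref{hardy}.
Lemma~\ref{l:one} gives $m(t)\ge m(0)-C\tau^2$, with $C$ independent of $\tau$ and $t$.

The linear part of $m(0)$ is a nonzero functional of $\Phi_0$, so we can choose
$\Phi_*$ with $m(0)=\tau+O(\tau^2)$. Then $m(t)\ge\tau/2$ for all $t$ when $\tau$ is
small. Since $|m|\le C\int x|\Phi|$, this contradicts \eqref{mom}.
\end{proof}

\end{document}
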